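\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Measures with prescribed local dimensions]{Measures with prescribed local dimensions:\\ a criterion and its optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 28A80; Secondary 28A78, 26A21, 03E15.}
\keywords{Local dimension, multifractal analysis, inverse problem, parity games}

\begin{abstract}
We study the maps $H:[0,1]^d\to[0,d]$ that are, at every point, the lower local dimension of a measure. When $d=1$ we characterize them by an infinite game, and we prove that this criterion is optimal: recognizing these maps is exactly as hard as deciding whether the first player wins all the games in a sequence of parity games. In every dimension they form a set which is neither analytic nor coanalytic, nor even a $C$-set, and no Borel procedure builds the measure from the map. On the interval, the same holds for homogeneously multifractal measures. This answers a question of Buczolich and Seuret for exponents at most one, and gives a negative answer to Seuret's question on explicit constructions. For maps of Baire class one, we show that a single dimension inequality is necessary and sufficient. We also characterize the maps with values in $[0,d]$ that arise when the local dimension exists everywhere as a limit.
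\end{abstract}

\maketitle

\section{Introduction}

The local behavior of a function or of a measure is recorded by an exponent attached to each point, and the multifractal spectrum gives the dimensions of the level sets of this exponent. Each of these two objects raises an inverse problem. This paper deals with the finer one. Which maps are the exponent of a measure at every point, and can the measure be built from the map?

\medskip

We work in $X=[0,1]^d$, and $\lambda$ is the Lebesgue measure on $X$.

\begin{definition}
The (lower) local dimension of a finite Borel measure $\mu$ at $x$ is
$$h_\mu(x)=\liminf_{r\to0^+}\frac{\log\mu(B(x,r))}{\log r}.$$
We call $H:X\to[0,d]$ a local dimension map if there is a probability measure $\mu$ on $X$ such that $h_\mu(x)=H(x)$ for every $x\in X$.

A measure on $[0,1]$ is homogeneously multifractal (HM) if, for each $h$, the Hausdorff dimension $\dim\{x\in U:h_\mu(x)=h\}$ is the same for all non-degenerate intervals $U\subset[0,1]$.
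\end{definition}

Since $h_{\mu+\lambda}=\min(h_\mu,d)$, the local dimension maps are exactly the local dimensions of arbitrary measures, truncated at $d$.

For functions, the problem was solved by Jaffard \cite{Jaffard} and by Daoudi, L\'evy V\'ehel and Meyer \cite{DLM}. The pointwise H\"older exponents of continuous functions are the lower limits of sequences of non-negative continuous functions, and an explicit construction produces the function from the sequence. For measures, large families of \emph{spectra} were prescribed by Buczolich and Seuret \cite{BS}, by Barral \cite{Barral}, and by Barral and Seuret \cite{BarralSeuret}. The pointwise problem is Question~1 of \cite{BS}, where it is asked both for general and for HM measures. Seuret's survey \cite[Section 2]{Seuret} states it as two open problems: to describe the admissible maps, and to build the measure explicitly.

A local dimension map $H$ satisfies two well-known conditions:
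\begin{itemize}
\item[(N1)] $H$ is the lower limit of a sequence of continuous functions $X\to[0,d]$;
\item[(N2)] $\dim\{H<\alpha\}\le\alpha$ for every $\alpha\in(0,d]$.
\end{itemize}
They are not sufficient. Indeed, the Darboux theorem of \cite[Section 3]{BS} rules out the map on $[0,1]$ which equals $1/2$ on a dense $G_\delta$ set of dimension zero, and $1$ elsewhere.

\medskip

Our first result is a necessary and sufficient condition on the interval. Put $r_k=2^{-k^2}$ and $Y_k=r_k\Z\cap[0,1]$.

\begin{definition}\label{defgame}
Let $H:[0,1]\to[0,1]$ and $\ep\ge0$. The game $G_\ep(H)$ between Eve and Adam starts at the point $y_0=0$ with the mass $m_0=1$. At stage $k\ge0$, Eve assigns non-negative rational masses, of sum at most $m_k$, to the points $y\in Y_{k+1}$ with $|y-y_k|\le r_k$. Adam chooses one of these points, $y_{k+1}$, and $m_{k+1}$ is its mass. The points $y_k$ converge to some $x$, and Eve wins the play if
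$$\Big|\liminf_{k\to\infty}\min\Big(1,\frac{\log m_k}{\log r_k}\Big)-H(x)\Big|\le\ep .$$
\end{definition}

We say that a player wins a game when he or she has a winning strategy.

\begin{theorem}\label{thgame}
Let $H:[0,1]\to[0,1]$ satisfy {\rm(N1)}. The following are equivalent:
\begin{enumerate}
\item $H$ is a local dimension map;
\item Eve wins $G_0(H)$;
\item Eve wins $G_\ep(H)$ for every $\ep>0$.
\end{enumerate}
When they hold, the measure can be chosen absolutely continuous.
\end{theorem}

A strategy of Eve is much less than a measure. It is allowed to lose mass, and it may treat one point differently along each of the many plays that converge to it. Theorem \ref{thgame} also describes the obstructions. If $H$ is not a local dimension map, then by Borel determinacy Adam wins some $G_\ep(H)$ with $\ep>0$. His strategy is a single rule which, given any measure $\mu$, leads to a point where $\min(h_\mu,1)$ differs from $H$ by more than $\ep$. The proof of the Darboux theorem in \cite{BS} is an argument of this kind.

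\medskip

One would like to replace the game by a short list of conditions, such as (N1), (N2) and a Darboux property. Our second and main result shows that this is impossible, because the problem contains all parity games.

\begin{definition}
Let $P$ be the set of finite binary words, called positions, and let $c:P\to\{0,\dots,n\}$. We call $c(p)$ the priority of $p$. In the parity game $c$, Eve and Adam alternately choose the digits of $\xi\in\{0,1\}^\N$, starting with Eve. Eve wins the play if $\liminf_i c(\xi|i)$ is even. We denote by $W_n\subset\{0,\dots,n\}^P$ the set of games won by Eve.
\end{definition}

Because of (N1), the natural data of the prescription problem are the elements $s=(s_k)_{k\ge1}$ of the Polish space $\cS_d=C(X,[0,d])^\N$. We set
$$H_s=\liminf_{k\to\infty}s_k,\qquad \cL_d=\{s\in\cS_d: H_s\text{ is a local dimension map}\}.$$

\begin{theorem}\label{thparity}
For all $d,n\ge1$ there is a continuous mapping $c\mapsto s(c)$ from $\{0,\dots,n\}^P$ to $\cS_d$ with the following properties. The map $H_c:=H_{s(c)}$ takes finitely many values and satisfies {\rm(N2)}. It is a local dimension map if and only if Eve wins the parity game $c$.
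\end{theorem}

Recall that the $C$-sets of a Polish space form the smallest family which contains the Borel sets and is closed under complements and under the Souslin operation. This family is a $\sigma$-algebra and contains the analytic sets.

\begin{theorem}\label{thwild}
Let $d\ge1$.
\begin{enumerate}
\item $\cL_d$ is not a $C$-set. In particular, it is neither analytic nor coanalytic.
\item There is no Borel mapping $\Phi$ from $\cL_d$ to the probability measures on $X$ such that $h_{\Phi(s)}=H_s$ for every $s\in\cL_d$.
\item When $d=1$, both statements remain true if $\cL_1$ is replaced by the set of those $s$ for which $H_s$ is the local dimension of a HM measure.
\end{enumerate}
\end{theorem}

A criterion asking for the existence of a sequence of covers with some Borel property defines an analytic set. A criterion asking that every compact set, or every Frostman measure, have some Borel property defines a coanalytic set. By part (1), no countable combination of such criteria characterizes local dimension maps. Part (2) says that the explicit constructions known for functions have no analogue for measures. Both parts apply a fortiori when values larger than $d$ are allowed.

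On the interval, Theorems \ref{thgame} and \ref{thparity} match. Let $\mathfrak P$ be the class of the subsets of Polish spaces of the form $\bigcap_{i\ge1}f_i^{-1}(W_{n_i})$, where the $f_i$ are Borel mappings.

\begin{theorem}\label{thexact}
The set $\cL_1$ belongs to $\mathfrak P$, and every set in $\mathfrak P$ is the preimage of $\cL_1$ under a Borel mapping.
\end{theorem}

Up to a shift of the index, the $W_n$ are the game languages shown in \cite{GMMS} to be complete for the finite levels of Kolmogorov's hierarchy of $R$-sets. We do not use this fact, but it places $\cL_1$ just above all these levels.

\medskip

Our last results show that these difficulties disappear for maps of Baire class one.

\begin{theorem}\label{thbaire}
A map $H:X\to[0,d]$ of Baire class one is a local dimension map if and only if it satisfies {\rm(N2)}.
\end{theorem}

If the lower limit in the definition of $h_\mu$ is required to be a limit, another dimension takes over. Let $N(E,\rho)$ be the least number of closed balls of radius $\rho$ needed to cover $E$.

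\begin{definition}
A set $E\subset X$ is $(\alpha,\ep)$-thin if, for some constant $C$,
$$N(E\cap B(x,r),\rho)\le C\,(r/\rho)^\alpha\rho^{-\ep}\qquad\text{for all }x\in X,\ 0<\rho\le r\le1 .$$
We denote by $\dim_*E$ the infimum of those $\alpha\ge0$ such that, for every $\ep>0$, $E$ is a countable union of $(\alpha,\ep)$-thin sets.
\end{definition}

This is a countably stable version of the quasi-Assouad dimension of L\"u and Xi \cite{LX}. It is at least the packing dimension, and can be larger (Remark \ref{rkexample}).

\begin{theorem}\label{thlimit}
Let $H:X\to[0,d]$. There is a probability measure $\mu$ on $X$ such that
$$\lim_{r\to0^+}\frac{\log\mu(B(x,r))}{\log r}=H(x)\qquad\text{for every }x\in X$$
if and only if $H$ is of Baire class one and $\dim_*\{H<\alpha\}\le\alpha$ for every $\alpha\in(0,d]$.
\end{theorem}

Several ideas come from earlier work. Eve's moves in Definition \ref{defgame} resemble the supergales of Lutz \cite{Lutz}, and games that compute the dimension of a set appear in \cite{DFSU,CFJ}. The use of a maximal inequality to control a measure at all small scales is taken from \cite{BS}. The procedure of Section \ref{seclist} is akin to the breakpoint construction of automata theory \cite{MH}. Building measures from covers is classical, see \cite{Cutler}. Dougherty and Kechris \cite{DK} used descriptive complexity in a similar spirit for derivatives.

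\medskip

We leave the following questions open.

\smallskip

{\bf Question 1:} Does an analogue of Theorem \ref{thgame} hold for $d\ge2$? Our proof cuts the interval at points.

\smallskip

{\bf Question 2:} Is there a similar criterion for maps with values larger than $d$?

\smallskip

{\bf Question 3:} Which maps are upper local dimensions?

\medskip

Section \ref{secprel} contains a superposition lemma, which is used for Theorems \ref{thgame}, \ref{thbaire} and \ref{thlimit}. Theorem \ref{thgame} is proved in Section \ref{secgame}, and Theorem \ref{thparity} in Section \ref{secparity}. We deduce Theorems \ref{thwild} and \ref{thexact} in Section \ref{seccomplexity}. Section \ref{secbaire} deals with maps of Baire class one.

\section{Notation and preliminary results}\label{secprel}

We use the supremum norm, and $B(x,r)$ is the closed ball. These choices do not affect $h_\mu$. Dyadic cubes are closed, $|Q|$ is the side of the cube $Q$, and $\lambda_Q$ is the normalized Lebesgue measure on $Q$. We set $\log0=-\infty$.

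Multiplying $\mu$ by a positive constant does not change $h_\mu$, so we do not normalize the measures that we build. We have $h_{\mu+\nu}=\min(h_\mu,h_\nu)$. If $\nu$ has a bounded density near $x$, then $h_\nu(x)\ge d$.

\subsection{The necessary conditions}\label{secnec}
The bound $\dim\{h_\mu<\alpha\}\le\alpha$ is classical \cite{BMP}. For (N1), let $\mu$ be a probability measure and put
$$f_k(x)=\int\max\big(0,\min(1,2-2^k|x-y|)\big)\,d\mu(y).$$
This function is continuous and lies between $\mu(B(x,2^{-k}))$ and $\mu(B(x,2^{1-k}))$. Hence the continuous functions $\min(d,-k^{-1}\log_2f_k)$ have lower limit $\min(h_\mu,d)$. They converge wherever the local dimension exists as a limit.

\subsection{A superposition lemma}
In this subsection $H$ satisfies (N1).

\begin{definition}
Let $R\subset X$ be compact, $\alpha\in(0,d]$ and $\delta\in(0,1)$. A measure $\nu$ on $X$ is $(R,\alpha,\delta)$-small if
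\begin{itemize}
\item every point of its support is within distance $\delta$ of $R$;
\item $\nu(B(x,r))\le\delta r^\alpha$ for all $x\in X$ and $r>0$;
\item $h_\nu\ge H$ on $X$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lemglue}
Let $(\alpha_n)_{n\ge1}$ be a sequence in $(0,d]$. Suppose that an $(R,\alpha_n,\delta)$-small measure $\nu_{n,R,\delta}$ is given for each $n$, $R$ and $\delta$. Then there are compact sets $R_{n,l}$ and numbers $\delta_{n,l}\le2^{-n}$ such that $\{H<\alpha_n\}\subset\bigcup_{l\ge1}R_{n,l}$ for every $n$, and such that
$$\mu=\lambda+\sum_{n,l\ge1}\nu_{n,R_{n,l},\delta_{n,l}}$$
is a finite measure with $H\le h_\mu\le d$ on $X$.
\end{lemma}

\begin{proof}
Write $H=\liminf s_k$. Enumerate as $(F_m,\gamma_m)_{m\ge1}$ the pairs formed by a closed set $\bigcap_{k\ge k_0}\{s_k\ge\gamma\}$ and the corresponding rational $\gamma\in[0,d]$. Then $H(x)=\sup\{\gamma_m:x\in F_m\}$.

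Let $F^n$ be the union of the $F_m$ with $m\le n$ and $\gamma_m\ge\alpha_n$. This closed set does not meet $\{H<\alpha_n\}$. With the convention $\dist(x,\emptyset)=1$, put
$$R_{n,l}=\{x\in X:2^{-l}\le\dist(x,F^n)\le2^{1-l}\},\qquad\delta_{n,l}=2^{-n-l-(l+1)d}.$$
Let $\nu_n=\sum_l\nu_{n,R_{n,l},\delta_{n,l}}$. Then $\nu_n(B(x,r))\le2^{-n}r^{\alpha_n}$ for all $x$ and $r$, so $\mu$ is finite.

The support of the $l$-th term of $\nu_n$ is at distance between $2^{-l-1}$ and $2^{2-l}$ from $F^n$. Near a point $x\notin F^n$ the sum is therefore finite, and $h_{\nu_n}(x)\ge H(x)$. If $x\in F^n$, the $l$-th term charges $B(x,r)$ only when $r\ge2^{-l-1}$, and then its total mass is at most $\delta_{n,l}\le2^{-n-l}r^d$. Thus $\nu_n(B(x,r))\le2^{-n}r^d$ for $x\in F^n$. In particular $h_{\nu_n}\ge H$ everywhere.

Now let $x\in F_m$, $n\ge m$ and $r\le1$. Either $\alpha_n>\gamma_m$ or $x\in F^n$. In both cases $\nu_n(B(x,r))\le2^{-n}r^{\gamma_m}$. So $\sum_{n\ge m}\nu_n$ has local dimension at least $\gamma_m$ at $x$, and so do the finitely many remaining terms of $\mu$. Hence $h_\mu\ge H$. Finally $h_\mu\le h_\lambda=d$.
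\end{proof}

\section{The game criterion on the interval}\label{secgame}

We prove Theorem \ref{thgame}. The implication $(2)\Rightarrow(3)$ is obvious. Note that $r_k/r_{k+1}=2\cdot4^k$, and that $|y_k-x|\le2r_k$ in every play.

\subsection{From a measure to a strategy}
Let $\mu$ be a probability measure, and put $w_k(y)=14^{-k}\mu(B(y,3r_k))$. The balls $B(y,3r_{k+1})$, for the points $y$ offered at stage $k$, are contained in $B(y_k,3r_k)$, and no point belongs to more than $7$ of them. Hence $\sum_yw_{k+1}(y)\le w_k(y_k)/2$.

Eve assigns to each such $y$ a rational mass in $[w_{k+1}(y)/2,w_{k+1}(y)]$. Since $w_0(0)=1$, these moves are legal by induction. We have $B(x,r_k)\subset B(y_k,3r_k)\subset B(x,5r_k)$. Moreover $\log r_{k+1}/\log r_k\to1$ and $k/\log r_k\to0$. Therefore $\liminf\log m_k/\log r_k=h_\mu(x)$ in every play, which proves $(1)\Rightarrow(2)$.

\subsection{From a strategy to a measure}
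If we added up the masses that Eve assigns along all plays, a given point would feel the plays that pass close to it and then converge elsewhere. To avoid this, we make a single play responsible for each point, and we separate the regions of responsibility at points where the mass is sparse.

\begin{proposition}\label{propstrategy}
Let $\alpha,\ep\in(0,1)$, and assume that Eve wins $G_\ep(H)$. For every compact $R\subset[0,1]$ and every $\delta\in(0,1)$, there is an absolutely continuous $(R,\alpha,\delta)$-small measure $\nu$ with the following property: if $x\in R$ and $H(x)<\alpha-\ep$, then $\nu(B(x,2r))\ge r^{\alpha+3\ep}$ for some $r\in(0,\delta]$.
\end{proposition}

\begin{proof}
Fix a winning strategy and a small $\kappa\in(0,\delta/2)$. The constants $C$ below depend only on $\ep$. A \emph{history} is a legal sequence $u=(y_0,\dots,y_k)$ of moves of Adam. We write $|u|=k$ and $y(u)=y_k$, and $m(u)$ is the mass $m_k$ given by the strategy.

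\smallskip

{\bf Stopping.} Call $u$ \emph{live} if $\kappa m(u')<r_{|u'|}^\alpha$ for every prefix $u'$ of $u$, including $u$. The initial history is live. Call $v$ \emph{stopped} if it is not live but all its proper prefixes are. In that case
\begin{equation}\label{eqstop}
r_{|v|}\le r_{|v|}^\alpha\le\kappa m(v)\le\kappa .
\end{equation}
For a live $u$, let $M_u$ be the sum of the point masses of weight $r_{|v|}^\alpha$ at $y(v)$, over all stopped $v$ extending $u$. No stopped history extends another one, and Eve never creates mass. So the total mass of $M_u$ is at most $\kappa m(u)$.

\smallskip

{\bf Cutting.} Let $u$ be live, with $|u|=k$. By the weak type inequality for the Hardy--Littlewood maximal function of $M_u$ (see \cite{Mattila}), the middle third of each interval $[ir_{k+1},(i+1)r_{k+1}]$, $i\in\Z$, contains a point $q$ such that
\begin{equation}\label{eqcut}
M_u(B(q,t))\le C\kappa m(u)\,t/r_{k+1}\qquad\text{for all }t>0 .
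\end{equation}
Choose one such point in each middle third. These points divide $\R$ into half-open intervals $K_u(y)\subset B(y,2r_{k+1}/3)$, indexed by $y\in r_{k+1}\Z$.

Give the cell $J=[0,1]$ to the initial history. For a live $u$ with a non-empty cell, define $J(uy)=J(u)\cap K_u(y)$. If this set is non-empty, then $y\in Y_{k+1}$ and $|y-y(u)|\le r_k$. The inequality is trivial for $k=0$, and follows from $2r_k/3+2r_{k+1}/3\le r_k$ for $k\ge1$. So $uy$ is a history, and the cells $J(uy)$ form a partition of $J(u)$. All other histories get the empty cell.

\smallskip

{\bf The measure.} Let $V$ be the set of stopped $v$ such that $J(v)$ meets $R$. Put $I(v)=B(y(v),r_{|v|})\cap[0,1]$. This interval contains $J(v)$ and has length at least $r_{|v|}$. Define
$$\nu=\sum_{v\in V}r_{|v|}^{\alpha+3\ep}\,\lambda_{I(v)} .$$
By \eqref{eqstop}, its support lies within distance $2\kappa$ of $R$.

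Fix $x\in[0,1]$, and let $u_0,u_1,\dots$ be the successive histories whose cells contain $x$. This chain either ends with a stopped history or is infinite. If it is infinite, it is a play converging to $x$, which Eve wins. Since all its terms are live, we then have
\begin{equation}\label{eqwin}
H(x)\ge\alpha-\ep\qquad\text{and}\qquad\liminf_k\frac{\log m(u_k)}{\log r_k}\ge H(x)-\ep .
\end{equation}
So if $x\in R$ and $H(x)<\alpha-\ep$, the chain ends with some $v\in V$. Then $\nu(B(x,2r))\ge r^{\alpha+3\ep}$ for $r=r_{|v|}\le\kappa$, as required.

\smallskip

{\bf Upper bounds.} We keep $x$ and its chain. For each live $u_k$, let $\nu^k$ be the part of $\nu$ coming from the $v$ that extend $u_k$ but not $u_{k+1}$. Then $\nu$ is the sum of the $\nu^k$ and of at most one further term, which comes from the last element of a finite chain.

Let $v$ contribute to $\nu^k$, with $|v|=j>k$, and assume that $I(v)$ meets $B(x,r)$. Pick $z\in J(v)$, so that $|z-x|\le r+2r_j$. One of the two endpoints $q$ of $K_{u_k}(y(u_{k+1}))$ lies between $x$ and $z$. Hence $|y(v)-q|\le r+3r_j$. By \eqref{eqcut}, the sum of $r_j^\alpha$ over all such $v$ of length $j$ is at most $C\kappa m(u_k)(r+3r_j)/r_{k+1}$. It is also at most $\kappa m(u_k)$. Moreover $\lambda_{I(v)}(B(x,r))\le\min(1,2r/r_j)$, and $(r+3r_j)\min(1,2r/r_j)\le7r$. So the histories of length $j$ contribute at most
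$$C\,r_j^{3\ep}\,\kappa m(u_k)\min(1,r/r_{k+1})$$
to $\nu^k(B(x,r))$. By \eqref{eqstop} we may replace $r_j^{3\ep}$ by $\kappa^\ep r_j^{2\ep}$. Summing over $j>k$, we obtain for every $\gamma\in[0,1]$ and every $r>0$
\begin{equation}\label{eqmain}
\nu^k(B(x,r))\le C\kappa^\ep\,4^kr_k^{2\ep}\,\kappa m(u_k)\,(r/r_k)^\gamma .
\end{equation}
The series $\sum_k4^kr_k^\ep$ converges.

Take first $\gamma=\alpha$. Since $\kappa m(u_k)<r_k^\alpha$, the sum of the $\nu^k(B(x,r))$ is at most $C\kappa^\ep r^\alpha$. The further term, if present, contributes at most $r_j^{\alpha+3\ep}\min(1,2r/r_j)\le2\kappa^\ep r^\alpha$. Thus $\nu(B(x,r))\le\delta r^\alpha$ if $\kappa$ is small enough.

It remains to check that $h_\nu(x)\ge H(x)$. If the chain is finite, \eqref{eqmain} with $\gamma=1$ gives $h_\nu(x)\ge1$. Otherwise let $0\le\gamma<H(x)$. By \eqref{eqwin}, $m(u_k)\le r_k^{\gamma-\ep}$ for all large $k$. Then \eqref{eqmain} gives $\nu(B(x,r))=O(r^\gamma)$.
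\end{proof}

\subsection{End of the proof of Theorem \ref{thgame}}
Assume (3). List the pairs $(\alpha_n,\ep_n)$ of rationals in $(0,1)$ so that each pair occurs infinitely often. Apply Lemma \ref{lemglue} to the measures of Proposition \ref{propstrategy}. We get an absolutely continuous measure $\mu$ with $H\le h_\mu\le1$.

Let $H(x)<\alpha-\ep$, where $(\alpha,\ep)$ is one of the pairs. For infinitely many $n$ there is $r\le2^{-n}$ with $\mu(B(x,2r))\ge r^{\alpha+3\ep}$. Hence $h_\mu(x)\le\alpha+3\ep$. When $H(x)<1$, this bound can be made arbitrarily close to $H(x)$. Therefore $h_\mu=H$. \qed

\section{A map attached to a parity game}\label{secparity}

We prove Theorem \ref{thparity}. Fix $c:P\to\{0,\dots,n\}$.

The idea is as follows. The map $H_c$ is very small at the points whose expansion contains infinitely many long runs of zeros of a certain kind, which we call exits. A measure with $h_\mu=H_c$ must put mass on some of these exits. This mass is also felt by the points that follow an exit for a while and then leave it. We arrange the values of $H_c$ so that this side effect can be made harmless exactly when Eve wins $c$.

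\subsection{The list procedure}\label{seclist}
The procedure maintains a finite non-empty list of positions, which initially consists of the empty word. At step $k\ge1$ it examines a position $p_k$ of \emph{largest} priority in the list, ties being broken by a fixed ordering of $P$. We put $c_k=c(p_k)$. The procedure removes $p_k$ and receives one of the three instructions $0$, $1$ and \emph{exit}.
\begin{itemize}
\item On \emph{exit}, nothing is added to the list.
\item On $i\in\{0,1\}$, if Adam is to move at $p_k$, the position $p_ki$ is added.
\item On $i\in\{0,1\}$, if Eve is to move at $p_k$, both $p_k0$ and $p_k1$ are added.
\end{itemize}
If the list becomes empty, it is reset to its initial value, and a new \emph{round} begins. Within a round, a position is examined at most once. Its proper prefixes are examined before it, and none of them receives the instruction exit.

\begin{lemma}\label{lemlist}
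Suppose that an infinite run has finitely many rounds, and let $c_\infty=\liminf c_k$. Then there is $\xi\in\{0,1\}^\N$ with $\liminf_ic(\xi|i)=c_\infty$, all of whose prefixes are examined in the last round and receive an instruction other than exit.
\end{lemma}

\begin{proof}
Choose a step $k_0$ of the last round such that $c_k\ge c_\infty$ for $k\ge k_0$. Let $T=\{k\ge k_0:c_k=c_\infty\}$ and $Z=\{p_k:k\in T\}$. These sets are infinite.

Let $k\le k'$ belong to $T$. Some prefix $p$ of $p_{k'}$ is in the list at step $k$. We have $c(p)\le c_\infty$ by the choice of $p_k$. We also have $c(p)\ge c_\infty$, because $p$ is examined at a step between $k$ and $k'$. So $p\in Z$.

Apply this with $k=\min T$. It shows that $Z$ has finitely many minimal elements for the prefix order. Next fix $l\in T$, and apply it with the next element $k$ of $T$. Every element of $Z$ that strictly extends $p_l$ has a prefix in $Z$ which is in the list at step $k$. This prefix strictly extends $p_l$, since $p_l$ and its prefixes have already been removed. So $p_l$ has finitely many immediate successors in $Z$.

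By K\"onig's lemma, some $\xi$ has infinitely many prefixes in $Z$. All its prefixes are examined in the last round without exit, and all but finitely many are examined after step $k_0$.
\end{proof}

\subsection{Construction of $H_c$}\label{secHc}
Put
$$a_j=2^{n-j},\quad\gamma_j=1/a_j\quad(0\le j\le n),\qquad b=8a_0,\qquad L_k=(3b)^k .$$
We define a compact set $\Sigma_c\subset\{0,1\}^\N$ whose elements $\omega=\omega_1\omega_2\cdots$ encode runs of the procedure. At step $k$, write $L=L_k$ and $a=a_{\lfloor c_k/2\rfloor}$. The rules are these.
\begin{itemize}
\item The digits with index in $(L,aL]$ must be $0$.
\item If $\omega_{aL+1}=0$, the instruction is exit, and all the digits with index in $(aL,bL]$ must be $0$.
\item If $\omega_{aL+1}=1$, the instruction is $\omega_{aL+2}$.
\end{itemize}
The digits not mentioned in these rules are called \emph{free}. They include those with index in $(bL_{k-1},L_k]$. The run before step $k$, and hence $p_k$, depends only on $\omega|L_k$. Let $\Sigma_c^k$ be the set of the words $\omega|L_k$ with $\omega\in\Sigma_c$.

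Define $\pi(\omega)=(\sum_i2\omega_i4^{-i},0,\dots,0)\in X$. For a finite word $w$, put
$$x_w=\pi(w00\cdots),\quad Q_w=x_w+[0,4^{-|w|}]^d,\quad U_w=\{x\in\R^d:|x-x_w|<4^{-|w|}\}.$$
The cubes $Q_{w0}$ and $Q_{w1}$ lie in $Q_w$, at distance $4^{-|w|-1}$ from each other. The balls $U_{w0}$ and $U_{w1}$ are disjoint subsets of $U_w$. If $\omega$ extends $w$, then $\pi(\omega)\in Q_w$ and $|\pi(\omega)-x_w|\le\frac234^{-|w|}$.

For $w\in\Sigma_c^k$, let $t_k(w)=1/b$ if step $k$ is the first step of a round, and $t_k(w)=\gamma_{\lceil c_k/2\rceil}$ otherwise. Fix continuous functions $\varphi_w:\R^d\to[0,1]$ which equal $1$ on $B(x_w,\frac234^{-|w|})$ and vanish outside $U_w$. Set
$$s_k(c)=d-\sum_{w\in\Sigma_c^k}(d-t_k(w))\,\varphi_w .$$
This function depends on finitely many values of $c$, so $c\mapsto s(c)$ is continuous. The lower limit $H_c$ equals $d$ outside the compact set $\pi(\Sigma_c)$. For $\omega\in\Sigma_c$,
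\begin{equation}\label{eqHc}
H_c(\pi(\omega))=\begin{cases}1/b&\text{if the run has infinitely many rounds,}\\ \gamma_{\lceil c_\infty/2\rceil}&\text{otherwise, where }c_\infty=\liminf c_k.\end{cases}
\end{equation}

\subsection{A family of measures}
For $w\in\Sigma_c^k$ and an integer $1\le q\le b$, let $\nu_{w,q}$ be the uniform measure of total mass $4^{-L_k}$ on the cube $x_w+[0,4^{-qL_k}]^d$. Suppose that some words of $\bigcup_k\Sigma_c^k$ have been \emph{selected}, and put
\begin{equation}\label{eqmu}
\mu=\lambda+\sum_{k\ge1}\mu_k,\qquad\mu_k=\sum_{w\in\Sigma_c^k}\nu_{w,a_{\lceil c_k/2\rceil}}+\sum_{w\in\Sigma_c^k\text{ selected}}\nu_{w,b},
\end{equation}
where $c_k$ is the priority determined by $w$. The mass of $\mu_k$ is at most $2\cdot2^{-L_k}$.

\begin{lemma}\label{lemexp}
We have $h_\mu=d$ outside $\pi(\Sigma_c)$. For $\omega\in\Sigma_c$ we have $h_\mu(\pi(\omega))=\liminf e_k$, where
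$$e_k=\begin{cases}\gamma_{\lceil c_k/2\rceil}&\text{if $\omega|L_k$ is not selected,}\\ \gamma_{\lfloor c_k/2\rfloor}&\text{if it is selected and the $k$-th instruction is not exit,}\\ 1/b&\text{if it is selected and the $k$-th instruction is exit.}\end{cases}$$
\end{lemma}

\begin{proof}
Each $\mu_k$ has a bounded density and is supported within distance $4^{-L_k}$ of $\pi(\Sigma_c)$. This gives the first assertion.

Let $x=\pi(\omega)$. Consider a term $\nu_{w,q}$ of $\mu_k$ with $w=\omega|L$ and $L=L_k$. Let $z\in[L,\infty]$ be maximal such that the digits of $\omega$ with index in $(L,z]$ vanish, and put $u=\min(qL,z)$. The term is carried by $Q_{\omega|u}$, so
\begin{equation}\label{eqlow}
\nu_{w,q}(B(x,4^{-u}))=4^{-L}=(4^{-u})^{L/u}.
\end{equation}
If $z<qL$, its support is at distance at least $4^{-u-1}$ from $x$. If $z\ge qL$, it gives $B(x,r)$ a mass at most $4^{-L}\min(1,(2r4^u)^d)$. Since $L/u\le1$, in both cases
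\begin{equation}\label{equp}
\nu_{w,q}(B(x,r))\le4r^{L/u}\qquad\text{for all }r>0 .
\end{equation}
Now $z\ge bL$ if the instruction is exit, and $z=a_{\lfloor c_k/2\rfloor}L$ otherwise. So $e_k$ is the least value of $L/u$ among the one or two terms attached to $\omega|L_k$. By \eqref{eqlow}, $h_\mu(x)\le\liminf e_k$.

For the other inequality, let $r=4^{-i}$. The ball $B(x,r)$ meets at most three cubes $Q_v$ with $|v|=i$. Hence $\mu_k(B(x,r))\le6\cdot2^{L_k-i}4^{-L_k}$ when $L_k\ge i$, and these terms add up to at most $12r$. When $L_k<i$, the only cube $Q_w$ with $|w|=L_k$ that meets $B(x,r)$ is $Q_{\omega|L_k}$. So $\mu_k(B(x,r))\le8r^{e_k}$ by \eqref{equp}. There are at most $i$ such values of $k$, and each single $\mu_k$ has a bounded density. As $e_k\le1$, it follows that $h_\mu(x)\ge\liminf e_k$.
\end{proof}

Every completed round ends with an exit. So if all words are selected, Lemma \ref{lemexp} and \eqref{eqHc} give $h_\mu\le H_c$. Therefore $H_c$ satisfies (N2), whoever wins $c$.

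\subsection{When Eve wins}

\begin{proposition}\label{propeve}
If Eve wins $c$, then $H_c$ is a local dimension map.
\end{proposition}

\begin{proof}
Let $\tau$ be a winning strategy. We mark at most one position in the list. At the beginning of each round the empty word is marked. Suppose that the marked position $p$ is examined. On exit, the mark disappears until the next round. On $i\in\{0,1\}$, it passes to $pi$ if Adam is to move at $p$, and to $p\tau(p)$ if Eve is to move. Select $w\in\Sigma_c^k$ when $p_k$ is marked, which depends only on $w$. Let $\mu$ be given by \eqref{eqmu}, and let $\omega\in\Sigma_c$.

A round can end only after the marked position has received an exit. So if there are infinitely many rounds, then $e_k=1/b$ infinitely often, and $\liminf e_k=1/b$.

Assume that there are finitely many rounds. If finitely many words $\omega|L_k$ are selected, then $\liminf e_k=\gamma_{\lceil c_\infty/2\rceil}$. Otherwise the mark never disappears in the last round, and the marked positions are the successive prefixes of a play that follows $\tau$. The lower limit of their priorities is an even number $2j$. Thus $e_k\ge\gamma_j$ at all late selected steps, and $c_\infty\le2j$. The selected steps therefore do not go below $\gamma_{\lceil c_\infty/2\rceil}$. Since $e_k\le\gamma_{\lceil c_k/2\rceil}$ for all $k$, we get again $\liminf e_k=\gamma_{\lceil c_\infty/2\rceil}$.

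By Lemma \ref{lemexp} and \eqref{eqHc}, $h_\mu=H_c$.
\end{proof}

\subsection{When Adam wins}

\begin{proposition}\label{propadam}
If Adam wins $c$, then for every probability measure $\mu$ on $\R^d$ there is $x\in\pi(\Sigma_c)$ with $h_\mu(x)\ne H_c(x)$.
\end{proposition}

\begin{proof}
Let $\tau'$ be a winning strategy for Adam. We build $\omega\in\Sigma_c$ digit by digit, and write $g(i)=-\log_4\mu(U_{\omega|i})$. The function $g$ is non-negative and non-decreasing. The point $x=\pi(\omega)$ satisfies $B(x,4^{-i-1})\subset U_{\omega|i}\subset B(x,2\cdot4^{-i})$, so $h_\mu(x)=\liminf g(i)/i$.

At a free index $i$, choose the digit whose ball has the smaller mass. Then $g(i)\ge g(i-1)+1/2$. At step $k$, with $a=a_{\lfloor c_k/2\rfloor}$, write the compulsory zeros up to the index $aL_k$. If $g(aL_k)>\frac32L_k$, give the instruction exit. Otherwise give the instruction $\tau'(p_k)$ if Adam is to move at $p_k$, and $0$ if Eve is. All the positions that ever enter the list are consistent with $\tau'$.

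\smallskip

{\bf Finitely many rounds.} The play $\xi$ of Lemma \ref{lemlist} follows $\tau'$. So $c_\infty$ is an odd number $2j+1$, and $H_c(x)=\gamma_{j+1}=2\gamma_j$. By the same lemma, infinitely many steps have priority $2j+1$ and no exit. At these steps $g(a_jL_k)\le\frac32L_k$. Hence $h_\mu(x)\le\frac32\gamma_j<H_c(x)$.

\smallskip

{\bf Infinitely many rounds.} Now $H_c(x)=1/b$. We claim that $g(i)\ge\frac{4}{3b}i$ for all $i\ge L_2$. For $k\ge2$, the free digits give $g(L_k)\ge(L_k-bL_{k-1})/2=L_k/3$. If $L_k\le i\le aL_k+2$, then $i\le2a_0L_k$, and so $g(i)\ge i/(6a_0)=\frac{4}{3b}i$. If step $k$ is an exit and $aL_k\le i\le bL_k$, then $g(i)\ge\frac32L_k\ge\frac{3}{2b}i$. Every other index $i$ is free, and the claim for $i$ follows from the claim for $i-1$. Hence $h_\mu(x)\ge\frac{4}{3b}>H_c(x)$.
\end{proof}

Parity games are Borel games, so one of the two players wins $c$ (see \cite[Theorem 20.5]{Kechris}). Propositions \ref{propeve} and \ref{propadam} complete the proof of Theorem \ref{thparity}.

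\section{Complexity of the prescription problem}\label{seccomplexity}

\subsection{Games with integer moves}

\begin{lemma}\label{lemconvert}
Consider a family of games, indexed by the points $z$ of a Polish space, in which Eve and Adam alternately choose natural numbers. Assume that each position has a color in a fixed finite set, which depends on $z$ in a Borel way. Assume also that a fixed rule determines the winner of a play from the set of colors seen infinitely often. Then $\{z:\text{Eve wins}\}$ is a Borel preimage of some $W_n$. If the colors are the priorities $0$ and $1$, with the parity rule, one can take $n=3$.
\end{lemma}

\begin{proof}
Any such rule on sequences of colors is recognized by a deterministic finite automaton with a parity condition. This is the latest appearance record construction, see \cite{Thomas}. So we may assume that the colors are priorities in some $\{0,\dots,m\}$, with the parity rule.

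Now let each player spell the number $i$ as $1^i0$, the digits of the opponent being ignored in the meantime. When a number has just been completed, use the priority of the original game. At the other positions use $m+1$ or $m+2$, whichever is losing for the player who is spelling. The new game has the same winner.
\end{proof}

\subsection{Proof of Theorem \ref{thwild}}
We first recall why $W_3$ is not a $C$-set. Let $\Gamma$ be the class of the sets $\{z:\text{Eve wins}\}$ that arise in Lemma \ref{lemconvert} with the priorities $0$ and $1$. It contains the Borel sets.

Suppose that $A_\sigma\in\Gamma$ for every finite sequence $\sigma$ of integers. Let Eve name the terms of an infinite sequence $\zeta$. After the $k$-th term, Adam either lets her go on or starts the game for $A_{\zeta|k}$. The priority is $0$ as long as he has not done so. This game shows that $\bigcup_\zeta\bigcap_kA_{\zeta|k}\in\Gamma$. Exchanging the players and using the priority $1$, we get $\bigcap_\zeta\bigcup_kA_{\zeta|k}\in\Gamma$. So the sets that belong to $\Gamma$ together with their complements are stable under the Souslin operation. Consequently every $C$-set is a Borel preimage of $W_3$.

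On the other hand, the $C$-sets are arranged in an increasing hierarchy of length $\omega_1$. Its classes are closed under Borel preimages, and no class contains all the $C$-sets of an uncountable Polish space (see \cite{Burgess}). Hence $W_3$ is not a $C$-set.

\smallskip

{\bf Parts (1) and (2).} By Theorem \ref{thparity}, $W_3$ is a continuous preimage of $\cL_d$, which proves (1). A mapping $\Phi$ as in (2) would extend to a Borel mapping on $\cS_d$ by \cite[Theorem 12.2]{Kechris}. We would then have
$$W_3=\{c:\ h_{\Phi(s(c))}(x)=H_c(x)\text{ for all }x\in X\}.$$
The functions $(\mu,x)\mapsto h_\mu(x)$ and $(s,x)\mapsto H_s(x)$ are Borel. So $W_3$ would be coanalytic, a contradiction.

\smallskip

{\bf Part (3).} Let $d=1$. Let $\theta$ be the sum, over $j\ge1$ and $0\le i\le2^j$, of the point masses of weight $j^{-2}2^{-j}$ at $i2^{-j}$. Fix $h\in(0,1)$. We have $h_\theta\le h$ at the points lying in infinitely many balls $B(i2^{-j},2^{-j/h})$. By the mass transference principle \cite{BV}, these points form a set of infinite $h$-dimensional Hausdorff measure in every interval. The set $\{h_\theta<h\}$ is a countable union of sets of dimension less than $h$. So $\{h_\theta=h\}$ has dimension $h$ in every interval.

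Let $\mathcal C=\pi(\{0,1\}^\N)$ and $\theta'=\lambda+\dist(\cdot,\mathcal C)\,\theta$. Then $h_{\theta'}=1$ on $\mathcal C$, and $h_{\theta'}=\min(1,h_\theta)$ outside $\mathcal C$. Put $H'_c=\min(H_c,h_{\theta'})$. Taking the termwise minimum of $s(c)$ and of a fixed sequence with lower limit $h_{\theta'}$, we write $H'_c=H_{s'(c)}$ with $s'$ continuous.

If Eve wins $c$ and $h_\mu=H_c$, then $h_{\mu+\theta'}=H'_c$. If Adam wins, Proposition \ref{propadam} shows that $H'_c$ is not a local dimension map, because $H'_c=H_c$ on $\mathcal C$.

Finally, any $\mu$ with $h_\mu=H'_c$ is HM. Indeed, every interval contains a subinterval disjoint from $\mathcal C$. There, for each $h\in[0,1]$, the set $\{H'_c=h\}$ has dimension $h$ (for $h=0$, it contains the atoms of $\theta$). By (N2), this is the largest possible value. We conclude as above, with $s'$ in place of $s$. \qed

\subsection{Proof of Theorem \ref{thexact}}

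{\bf Upper bound.} Let $s\in\cS_1$. Define integers $n(k)$ by $n(0)=1$ and the following rule. If $s_{n(k)+1}$ oscillates by at most $1/(n(k)+1)$ on every interval of length $2r_{k+1}$, then $n(k+1)=n(k)+1$. Otherwise $n(k+1)=n(k)$. These integers are Borel functions of $s$, and they increase to infinity by steps of at most $1$. Therefore $\liminf s_{n(k)}(y_k)=H_s(x)$ in every play of the game of Definition \ref{defgame}.

For an integer $M\ge1$, give stage $k\ge1$ the color
$$\Big(\big\lfloor Ms_{n(k)}(y_k)\big\rfloor,\ \big\lfloor M\min(1,\log m_k/\log r_k)\big\rfloor\Big).$$
Let $G^M(s)$ be the game with the same moves, in which Eve wins a play when the lower limits of the two coordinates differ by at most $1$. If $\liminf t_k=t$, then $\liminf\lfloor Mt_k\rfloor\in[Mt-1,Mt]$. So a play won by Eve in $G_0(H_s)$ is won by her in $G^M(s)$, and a play won by her in $G^M(s)$ is won by her in $G_{2/M}(H_s)$.

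By Theorem \ref{thgame}, $s\in\cL_1$ if and only if Eve wins $G^M(s)$ for every $M$. The legal moves at each position form a countable set which does not depend on $s$. Hence Lemma \ref{lemconvert} applies, and $\cL_1\in\mathfrak P$.

\smallskip

{\bf Lower bound.} Let $A=\bigcap_if_i^{-1}(W_{n_i})$, and put $S_i(x)=4^{-i}(1+x)$. The functions $s_k(c)$ of Section \ref{secHc} are defined on $\R$ and equal $1$ outside $(-1/2,1)$. The intervals $S_i((-1/2,1))$ are pairwise disjoint. So the sequence
$$\Big(\min_{i\le k}\ s_k(f_i(z))\circ S_i^{-1}\Big)_{k\ge1},$$
which is a Borel function of $z$, has a lower limit $H^z$ equal to $H_{f_i(z)}\circ S_i^{-1}$ on each $S_i([0,1])$, and to $1$ elsewhere.

If $z\in A$, choose probability measures $\mu_i$ on $[0,1]$ with $h_{\mu_i}=H_{f_i(z)}$. Then $\lambda+\sum_i4^{-i}(S_i)_*\mu_i$ has local dimension $H^z$ everywhere, including at $0$. If $z\notin A$, then Adam wins some $f_i(z)$. Proposition \ref{propadam}, applied to $(S_i^{-1})_*\mu$, shows that no $\mu$ has local dimension $H^z$. \qed

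\section{Prescription of a map of Baire class one}\label{secbaire}

If $H$ is of Baire class one, then it satisfies (N1), and each set $\{H<\alpha\}$ is $\sigma$-compact.

\subsection{Lower local dimensions}
Theorem \ref{thbaire} is a special case of the next statement.

\begin{proposition}
Let $H$ satisfy {\rm(N1)}. Assume that, for every $\alpha\in(0,d)$, the set $\{H<\alpha\}$ is contained in a $\sigma$-compact set of Hausdorff dimension at most $\alpha$. Then $H$ is a local dimension map.
\end{proposition}

\begin{proof}
Let $K$ be compact with $\dim K<\alpha<d$, and let $R$ and $\delta$ be given. For any $\eta>0$, the set $K\cap R$ has a finite cover by dyadic cubes with $\sum|Q|^\alpha\le\eta$. Among the covers by dyadic cubes not smaller than the smallest of these, choose a cover $\mathcal Q$ that minimizes the sum. Its cubes meet $K\cap R$ and do not overlap. By minimality, $\sum_{Q\in\mathcal Q,\,Q\subset Q_0}|Q|^\alpha\le|Q_0|^\alpha$ for every dyadic cube $Q_0$. Put
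$$\nu=5^{-d}\delta\sum_{Q\in\mathcal Q}|Q|^\alpha\lambda_Q .$$
Then $\nu(Q_0)\le5^{-d}\delta|Q_0|^\alpha$ for every dyadic cube $Q_0$, including those contained in a cube of $\mathcal Q$. Hence $\nu(B(x,r))\le\delta r^\alpha$. The density of $\nu$ is bounded, so $h_\nu\ge d\ge H$. If $\eta$ is small, $\nu$ is therefore $(R,\alpha,\delta)$-small, and each $x\in K\cap R$ satisfies $\nu(B(x,r))\ge r^{\alpha+\delta}$ for some $r\le\delta$.

By assumption there are countably many pairs $(K,\alpha)$ as above such that, whenever $H(x)<d$, the value $H(x)$ is the infimum of the $\alpha>H(x)$ over the pairs with $x\in K$. List each pair infinitely often, and apply Lemma \ref{lemglue}. The resulting measure satisfies $H\le h_\mu\le d$, and $h_\mu\le\alpha$ on $K\cap\{H<\alpha\}$ for each pair. So $h_\mu=H$.
\end{proof}

\subsection{Local dimensions that exist everywhere}
We prove Theorem \ref{thlimit}.

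\smallskip

{\bf Necessity.} The map $H$ is of Baire class one by Section \ref{secnec}. Fix $\alpha$ and $\ep>0$. The set $\{H<\alpha\}$ is covered by the countably many sets
$$E=\{x:r^{\beta+\ep}\le\mu(B(x,r))\le r^{\beta-\ep}\text{ for all }r\le1/m\},$$
where $\beta\in[0,\alpha]$ is rational and $m\ge1$. Let $\rho\le r\le1/(3m)$. Take a maximal subset of $E\cap B(x,r)$ whose points are more than $\rho$ apart. The balls of radius $\rho/2$ around these points are disjoint, and lie in a ball of radius $3r$ centered in $E$. Hence
$$N(E\cap B(x,r),\rho)\le(3r)^{\beta-\ep}(\rho/2)^{-\beta-\ep}\le C(r/\rho)^\alpha\rho^{-2\ep}.$$
For $r>1/(3m)$ the same bound holds with a larger constant, since $\mu(X)=1$. So $E$ is $(\alpha,2\ep)$-thin, and $\dim_*\{H<\alpha\}\le\alpha$.

\smallskip

{\bf Sufficiency.} An $(\alpha+\ep,\ep)$-thin set is $(\alpha,2\ep)$-thin, and thinness passes to closures and to subsets. Since $\{H<\alpha\}$ is $\sigma$-compact, it is therefore, for each $\ep>0$, a countable union of compact $(\alpha,\ep)$-thin sets. Let $K$ be one of them. Given $R$ and $\delta$, choose $j_0$ with $2^{-j_0}\le\delta$, and put
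$$\nu=\kappa\sum_{j\ge j_0}2^{-j(\alpha+2\ep)}\sum_{Q}\lambda_Q,$$
where the inner sum runs over the dyadic cubes $Q\subset X$ of side $2^{-j}$ that meet $K\cap R$.

Let $r\le1$. If $2^{-j}\le r$, thinness shows that at most $C(r2^j)^\alpha2^{j\ep}$ of these cubes meet $B(x,r)$. If $2^{-j}>r$, the inner sum gives $B(x,r)$ a mass at most $C(r2^j)^d\le C(r2^j)^\alpha$. Summing over $j$, we get $\nu(B(x,r))\le C\kappa r^\alpha$. In particular $h_\nu\ge\alpha>H$ on $K$. Near a point outside $K$, the density of $\nu$ is bounded. So $\nu$ is $(R,\alpha,\delta)$-small when $\kappa>0$ is small enough. Moreover
\begin{equation}\label{eqall}
\nu(B(x,2^{-j}))\ge\kappa2^{-j(\alpha+2\ep)}\qquad\text{for all }x\in K\cap R\text{ and all }j\ge j_0 .
\end{equation}

Apply Lemma \ref{lemglue} to the countably many triples $(K,\alpha,\ep)$ obtained with rational $\alpha$ and $\ep$. The resulting measure has $h_\mu\ge H$. The upper limit of $\log\mu(B(x,r))/\log r$ is at most $d$, since $\mu\ge\lambda$. By \eqref{eqall}, it is also at most $\alpha+2\ep$ whenever $H(x)<\alpha$. So the limit exists and equals $H(x)$ at every point. \qed

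\begin{remark}\label{rkexample}
Packing dimension cannot replace $\dim_*$ in Theorem \ref{thlimit}. Let $n_k=2^{k^2}$, and let $K$ be the set of points whose coordinates have binary digits equal to $0$ outside the intervals $(n_k,2n_k]$. Then $K$ is compact, with Hausdorff dimension $0$ and packing dimension $d/2$.

If $K$ is a countable union of $(\alpha,\ep)$-thin sets, then by Baire's theorem some relatively open part of $K$ is $(\alpha,\ep)$-thin. Taking $r=2^{-n_k}$ and $\rho=r^2$ gives $d\le\alpha+2\ep$. So $\dim_*K=d$.

For every $\beta\in[0,d)$, the map equal to $\beta$ on $K$ and to $d$ elsewhere is thus a local dimension map by Theorem \ref{thbaire}. By Theorem \ref{thlimit}, it cannot be realized with a limit at every point.
\end{remark}

\end{document}
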